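\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Unramified cohomology of degree 3\\ and universal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract: Colliot-Thélène and Voisin established exact sequences
linking unramified cohomology of degree 3 to the integral Hodge conjecture
in degree 4. We obtain these as the universal coefficient sequences of one
explicit quotient of the singular chain complex. The point is that this
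quotient has no torsion, which follows from Kummer theory.

\medskip

\noindent Résumé : Colliot-Thélène et Voisin ont établi des suites exactes
reliant la cohomologie non ramifiée de degré 3 à la conjecture de Hodge
entière en degré 4. On les obtient ici comme suites des coefficients
universels d'un quotient explicite du complexe des chaînes singulières.
Tout revient à voir que ce quotient est sans torsion, ce qui résulte de la
théorie de Kummer.

\section{Introduction}

Throughout, $X$ denotes a smooth connected complex projective variety and
$d$ its dimension. Inside $H^4(X,\Z(2))$ we have the group $Hdg^4(X,\Z)$ of
classes whose complex image has type $(2,2)$, and its subgroup
$H^4_{alg}(X,\Z(2))$ of classes of cycles of codimension 2. The integral
Hodge conjecture in degree 4 asks whether
$$Z^4(X)=Hdg^4(X,\Z)/H^4_{alg}(X,\Z(2))$$
vanishes. Since $H^4/Hdg^4$ is torsion-free, $Z^4(X)$ and $H^4/H^4_{alg}$
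have the same torsion subgroup.

For an abelian group $A$, the unramified cohomology group $H^3_{nr}(X,A)$
consists of the global sections of the Zariski sheaf associated with
$U\mapsto H^3(U(\C),A)$. Colliot-Thélène and Voisin proved the following
theorem \cite[Th.~3.7]{CTV}, extending work of Barbieri-Viale on threefolds
\cite{BV}.

\begin{theo}\label{main}
For every integer $n>0$ there are exact sequences
$$0\to H^3_{nr}(X,\Z(2))/n\to H^3_{nr}(X,\mu_n^{\otimes 2})
\to Z^4(X)[n]\to 0,$$
$$0\to H^3_{nr}(X,\Z(2))\otimes\Q/\Z\to H^3_{nr}(X,\Q/\Z(2))
\to Z^4(X)_{\rm tors}\to 0.$$
\end{theo}

Their applications use the following consequence
\cite[Th.~1.1 and~3.9]{CTV}.

\begin{theo}\label{surface}
If $CH_0(X)$ is supported on a closed subset of dimension at most $2$, then
$Z^4(X)$ is finite and $H^3_{nr}(X,\Q/\Z(2))\simeq Z^4(X)$.
\end{theo}

The original proof of Theorem \ref{main} combines the Bloch--Ogus spectral
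sequence with the Bloch--Kato conjecture in degree 3, proved by Rost and
Voevodsky. Using motivic cohomology, Kahn \cite{K} showed that the
Merkurjev--Suslin theorem suffices. The simplest proof known to us is due to
Schreieder \cite[\S3 and Th.~7.7]{S}, who discovered that Hilbert's
Theorem~90 is enough. He computes the cokernel of the left-hand map by way
of an intermediate group, the limit of the cohomology of the open sets whose
complement has codimension at least 2. A first argument, with Gysin and
Bockstein maps in codimension 1, compares this group with $H^3_{nr}$. A
second one, in codimension 2, constructs the isomorphism with
$Z^4(X)_{\rm tors}$.

We keep Schreieder's geometric input (Lemma \ref{kummer}), and dispense with
the intermediate group and both comparisons. We write down a quotient $K$ of
the singular chain complex of $X$ for which the formulas
$$H_{2d-4}(K)=H^4/H^4_{alg},\qquad H_{2d-3}(K\otimes A)=H^3_{nr}(X,A)$$
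can be read off from the definitions. Lemma \ref{kummer} shows that $K$ is
torsion-free, and {\it Theorem \ref{main} is then the universal coefficient
theorem for $K$.} No class has to be extended across a closed subset, and no
map has to be constructed and shown to be bijective. Exactness at all three
places is obtained at once, for every coefficient group (Theorem
\ref{general}).

Section 2 fixes conventions on algebraic classes and residues. Theorem
\ref{main} is proved in Section 3. In Section 4 we deduce Theorem
\ref{surface}. For this, correspondences need only act on Chow groups and on
singular cohomology, so the action on sheaf cohomology built in the appendix
of \cite{CTV} is not required. The statements in \cite{CTV} include two
supplementary assertions: $H^3_{nr}(X,\mu_n^{\otimes2})$ injects into
$H^3_{nr}(X,\Q/\Z(2))$, and $H^3_{nr}(X,\Z(2))=0$ in the situation of
Theorem \ref{surface}. For these we have no new argument. We give the usual
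one in \S\ref{complement}, the only place where the Merkurjev--Suslin
theorem appears.

\medskip

\noindent{\bf Notation}

For an abelian group $A$, we write $A[n]$ for the kernel of multiplication
by $n$ and $A_{\rm tors}$ for the torsion subgroup. Varieties may be
reducible. Open and closed subsets are taken in the Zariski topology, while
homology and cohomology are those of the space of complex points. A
{\it divisor} of $X$ is a closed subset of pure codimension 1. We identify
$\Z(2)$ with $\Z$, hence $\mu_n^{\otimes2}$ with $\Z/n$, and omit the
twists. All the groups in the theorems vanish if $d\le1$, so we assume
$d\ge2$ and put
$$m=2d-4.$$

\section{Reminders}

\subsection{Algebraic homology classes}\label{algebraic}

We refer to \cite[\S19.1]{F} for what follows. Let $V$ be a projective
variety and $S\subset V$ a closed subset. The group $H_k(V,S;A)$ is the
Borel--Moore homology of $V\setminus S$. When $V\setminus S$ is smooth of
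pure dimension $e$, Poincaré duality therefore reads
\begin{equation}\label{duality}
H_k(V,S;A)=H^{2e-k}(V\setminus S,A).
\end{equation}

A class in $H_{2r}(V,A)$ is {\it algebraic} if it is a combination, with
coefficients in $A$, of fundamental classes of subvarieties of dimension
$r$. If $\dim S\le r$, every class in $H_{2r}(S,A)$ is algebraic. By the
exact sequence of the pair, a class in $H_{2r}(V,A)$ is thus algebraic if
and only if it vanishes in $H_{2r}(V,S;A)$ for some closed $S$ of dimension
at most $r$.

For a divisor $D\subset X$ and $r=d-2$, this says that
\begin{equation}\label{generic}
\{\text{algebraic classes in }H_m(D,A)\}
=\ker\Big[H_m(D,A)\to\varinjlim_V H^2(V,A)\Big],
\end{equation}
where $V$ runs through the smooth dense open subsets of $D$.

\subsection{Unramified cohomology and residues}

Let $H^i(\C(X),A)$ be the direct limit of the groups $H^i(X\setminus D,A)$
over the divisors $D$ of $X$. By \eqref{duality}, a class
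$\alpha\in H^3(X\setminus D,A)$ is an element of $H_{m+1}(X,D;A)$, so it has
a boundary $\partial\alpha\in H_m(D,A)$. The {\it residues} of $\alpha$ are
the components of the image of $\partial\alpha$ under the map in
\eqref{generic}, one for each irreducible component of $D$. Its residues
along all other irreducible divisors are zero.

By Bloch and Ogus (\cite[Th.~4.2]{BO}; see \cite[\S7.3]{CTHK} for arbitrary
coefficients), restriction identifies $H^3_{nr}(X,A)$ with the subgroup of
$H^3(\C(X),A)$ on which all residues vanish. This description is often taken
as the definition, and we make no other use of their theory. In view of
\eqref{generic}, it gives the criterion
\begin{equation}\label{criterion}
\alpha\in H_{m+1}(X,D;A)\text{ is unramified}
\iff \partial\alpha\in H_m(D,A)\text{ is algebraic}.
\end{equation}

\section{Singular chains and the integral Hodge conjecture in degree 4}

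\subsection{A consequence of Kummer theory}

\begin{lemm}\label{kummer}
Let $D\subset X$ be a divisor, $a\in H_m(D,\Z)$ and $n>0$. If $na$ is
algebraic, so is $a$.
\end{lemm}

\pf By \eqref{generic}, there is a smooth dense open subset $V\subset D$
such that $a|_V\in H^2(V,\Z)$ is killed by $n$. Then $a|_V$ is the Bockstein
of a class $\xi\in H^1(V,\Z/n)$. The cyclic covering of $V$ defined by $\xi$
is algebraic, by the Riemann existence theorem \cite[XII, Th.~5.1]{SGA1}. By
Kummer theory, after shrinking $V$ it is given by $t^n=u$ for some
invertible function $u:V\to\C^*$. Thus $\xi$ is a pull-back from $\C^*$, and
so is its Bockstein. As $H^2(\C^*,\Z)=0$, we get $a|_V=0$, and $a$ is
algebraic by \eqref{generic}. \qed

\begin{rema}
This lemma is a form of the known fact that the integral $H^2$ of a complex
function field has no torsion (\cite[end of Lecture~5]{B},
\cite[Lemma~3.2]{BV}). The observation that Theorem \ref{main} requires
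nothing deeper is Schreieder's \cite[\S3]{S}.
\end{rema}

\subsection{A complex which computes both invariants}

Let $C=C(X)$ be the complex of integral singular chains of $X$. As $D$ runs
through the divisors of $X$, the subcomplexes $C(D)\subset C$ form a
directed family. Define subgroups $R_k\subset C_k$ by
$$
R_k=\begin{cases}
\ \bigcup_D C_k(D) & \text{if } k>m,\\[2pt]
\ \bigcup_D\,\{c\in C_m(D):\ \partial c=0,\
   [c]\in H_m(D,\Z)\text{ is algebraic}\} & \text{if } k=m,\\[2pt]
\ 0 & \text{if } k<m.
\end{cases}
$$
The zero class is algebraic, so $\partial R_{m+1}\subset R_m$ and $R$ is a
subcomplex. Put
$$K=C/R.$$

\begin{prop}\label{complex}
The complex $K$ has the following properties.

(i) Each group $K_k$ is torsion-free.

(ii) $H_m(K)=H^4(X,\Z)/H^4_{alg}(X,\Z)$.

(iii) $H_{m+1}(K\otimes A)=H^3_{nr}(X,A)$, functorially in the abelian
group $A$.
\end{prop}

\pf (i) For $k\ne m$, the group $R_k$ is spanned by a set of singular
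simplices, so $K_k$ is free on the remaining ones. Let $c\in C_m$ and $n>0$
be such that $nc\in R_m$, and let $D$ be a divisor on which $nc$ is a cycle
with algebraic class. The chain $c$ involves the same simplices as $nc$, so
it lies on $D$. It is a cycle because $C_{m-1}$ is torsion-free. Lemma
\ref{kummer} now gives $c\in R_m$.

(ii) Since $K_{m-1}=C_{m-1}$, the group $H_m(K)$ is the quotient of
$H_m(X,\Z)=H^4(X,\Z)$ by the classes of the elements of $R_m$. These are
exactly the algebraic classes, because every cycle of codimension 2 lies on
a divisor.

(iii) Let $L=C/\bigcup_D C(D)$. By \eqref{duality},
$$H_{m+1}(L\otimes A)=\varinjlim_D H_{m+1}(X,D;A)=H^3(\C(X),A).$$
The projection $K\to L$ is an isomorphism in degrees $>m$. It therefore
identifies $H_{m+1}(K\otimes A)$ with a subgroup of $H^3(\C(X),A)$, namely
the classes of those chains $c\in C_{m+1}\otimes A$ for which $\partial c$
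lies in the image of $R_m\otimes A$ in $C_m\otimes A$.

By the definition of $R_m$, this image consists of the chains
$$\sum_i z_i\otimes a_i+\partial c',$$
where, for some divisor $D$, the $z_i$ are integral cycles on $D$
representing fundamental classes of subvarieties, the $a_i$ are in $A$, and
$c'\in C_{m+1}(D)\otimes A$. The condition on $c$ thus says that
$\partial c$ lies on some divisor $D$ and has algebraic class in $H_m(D,A)$.
This is criterion \eqref{criterion}. \qed

\subsection{The exact sequence with arbitrary coefficients}

\begin{theo}\label{general}
For every abelian group $A$ there is an exact sequence, functorial in $A$,
$$0\to H^3_{nr}(X,\Z)\otimes A\to H^3_{nr}(X,A)\to\Tor(Z^4(X),A)\to0,$$
in which the first map is the change of coefficients.
\end{theo}

\pf The universal coefficient theorem holds for any complex of torsion-free
abelian groups \cite[Th.~3.6.1]{W}. By Proposition \ref{complex}(i), it
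gives
$$0\to H_{m+1}(K)\otimes A\to H_{m+1}(K\otimes A)\to\Tor(H_m(K),A)\to0.$$
Parts (ii) and (iii) identify the terms, since $\Tor(G,A)$ depends only on
$G_{\rm tors}$, and $(H^4/H^4_{alg})_{\rm tors}=Z^4(X)_{\rm tors}$. \qed

\medskip

Taking $A=\Z/n$ and $A=\Q/\Z$ proves Theorem \ref{main}.

\begin{rema}
The map to $Z^4(X)[n]$ is explicit. An unramified class modulo $n$ is
represented by an integral chain $c$ such that $\partial c=z+nb$, where $z$
is a singular cycle representing an algebraic cycle. Its image is the class
of $b$.
\end{rema}

\begin{rema}
Homological equivalence on a divisor goes back to Bloch and Ogus
\cite[\S7]{BO}, and the definition of $R$ is a variant of Deligne's
{\it décalage} \cite[1.3.3]{D} for the filtration of chains by the
codimension of their support. Unramified cohomology can also be computed by
truncating a complex of Zariski sheaves; see Alexandrou and Schreieder
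\cite{AS}. That truncation is performed separately for each coefficient
group, whereas the single complex $K$ serves for all of them.
\end{rema}

\section{Varieties whose zero-cycles are supported on a surface}

\subsection{The argument of Bloch and Srinivas}

Write $\Griff^2(X)$ for the group of homologically trivial cycles of
codimension 2 modulo algebraic equivalence. We need a weak form of a result
of Bloch and Ogus \cite[\S7]{BO}, which the complex $K$ gives directly.

\begin{lemm}\label{griff}
The cokernel of $H^3(X,\Z)\to H^3_{nr}(X,\Z)$ is a quotient of
$\Griff^2(X)$.
\end{lemm}

\pf By the homology sequence of $0\to R\to C\to K\to0$, this cokernel is the
kernel of $H_m(R)\to H_m(X,\Z)$. The group $H_m(R)$ is the direct limit over
$D$ of the groups of algebraic classes in $H_m(D,\Z)$, so it is a quotient
of the group of cycles of codimension 2 on $X$. A family of such cycles
parametrized by a connected curve is contained in a divisor, on which its
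members are homologous \cite[Prop.~19.1.1]{F}. Hence algebraically trivial
cycles vanish in $H_m(R)$, and the lemma follows. \qed

\begin{prop}\label{torsion}
If $CH_0(X)$ is supported on a closed subset $Y$ of dimension at most $2$,
then $Z^4(X)$ and $H^3_{nr}(X,\Z)$ are torsion groups.
\end{prop}

\pf We follow the method of \cite{BS}. Enlarging $Y$, we may assume that it
has pure dimension 2. The decomposition of the diagonal \cite[Prop.~1]{BS}
states that a positive multiple of $\Delta_X$ is rationally equivalent to
the sum of a cycle on $Y\times X$ and a cycle on $X\times D$, for some
divisor $D$. Let $f:\widetilde Y\to X$ and $g:\widetilde D\to X$ be given by
resolutions of $Y$ and $D$. With rational coefficients both cycles lift to
the resolutions. We obtain $\Gamma\in CH_d(\widetilde Y\times X)_\Q$ and
$\Gamma'\in CH_d(X\times\widetilde D)_\Q$ such that
\begin{equation}\label{diagonal}
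x=\Gamma_*(f^*x)+g_*(\Gamma'_*x)
\end{equation}
for all $x$ in $H^*(X,\Q)$ or in $CH^*(X)_\Q$. We apply this three times.

(a) Let $x\in H^4(X,\Q)$ be a Hodge class. Then $f^*x$ is a combination of
classes of points. The class $\Gamma'_*x\in H^2(\widetilde D,\Q)$ is a Hodge
class, hence algebraic by the Lefschetz $(1,1)$ theorem. So $x$ is
algebraic, and $Z^4(X)$ is torsion.

(b) Let $x\in CH^2(X)_\Q$ be homologically trivial. Then $f^*x$ and
$\Gamma'_*x$ are homologically trivial, of dimension 0 and of codimension 1
respectively. In these two cases homological and algebraic equivalence
agree. So $x$ is algebraically trivial, and $\Griff^2(X)$ is torsion.

(c) Let $x\in H^3(X,\Q)$. By the hard Lefschetz theorem on the surface
$\widetilde Y$, we have $f^*x=h\cup y$, with $h$ an ample class and
$y\in H^1(\widetilde Y,\Q)$. Then
$\Gamma_*(f^*x)=(\Gamma\cdot pr_1^*h)_*\,y$. The class
$\Gamma\cdot pr_1^*h$ is represented by a cycle of dimension $d-1$, whose
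support projects into some divisor $D'$ of $X$. By \eqref{diagonal}, $x$
vanishes on $X\setminus(D\cup D')$. So the image of $H^3(X,\Z)$ in
$H^3_{nr}(X,\Z)$ is torsion.

By (b), (c) and Lemma \ref{griff}, the group $H^3_{nr}(X,\Z)$ is
torsion. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{surface}.} By Proposition \ref{torsion},
the finitely generated group $Z^4(X)$ is finite, and
$H^3_{nr}(X,\Z)\otimes\Q/\Z=0$. The second sequence of Theorem \ref{main}
gives the isomorphism. \qed

\subsection{A complement on integral and finite coefficients}
\label{complement}

Nothing above depends on the next statement. Its first assertion is due to
Bloch and Srinivas \cite[proof of Th.~1(ii)]{BS}, whose argument we recall.

\begin{prop}
The group $H^3_{nr}(X,\Z)$ is torsion-free. In particular it vanishes under
the hypothesis of Theorem \ref{surface}. The groups $H^3_{nr}(X,\Z/n)$
inject into $H^3_{nr}(X,\Q/\Z)$, which is their union.
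\end{prop}

\pf The group $H^2(\C(X),\Z/n)$ agrees with the Galois cohomology of the
field $\C(X)$ \cite[XI, Th.~4.4]{SGA4}. By the Merkurjev--Suslin theorem
\cite{MS}, it is generated by cup-products of classes of degree 1. As in the
proof of Lemma \ref{kummer}, classes of degree 1 are pulled back from
$\C^*$, so they lift to integral classes. Thus
$H^2(\C(X),\Z)\to H^2(\C(X),\Z/n)$ is onto for every $n$. By the Bockstein
sequence, $H^3(\C(X),\Z)$ is torsion-free, and so is its subgroup
$H^3_{nr}(X,\Z)$. The vanishing then follows from Proposition \ref{torsion}.

The inclusion $\Z/n\subset\Q/\Z$ now induces injections on both outer terms
of the sequence of Theorem \ref{general}, hence on the middle term. Finally,
$H_{m+1}(K\otimes A)$ commutes with direct limits in $A$, which gives the
statement about the union. \qed

\end{document}
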